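\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb P}
\newcommand\A{\mathbb A}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cO{\mathcal O}
\newcommand\cI{\mathcal I}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Universal rational surfaces\\ and uniformity in bounded negativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every finitely generated field $k\subset\C$ and every $r$, we construct one smooth rational surface that has a birational morphism onto every blow-up of the plane at $r$ points defined over $k$. It follows that the Bounded Negativity Conjecture for rational surfaces implies its own uniform version: it is equivalent to the finiteness of the $r$-point Harbourne constants of the plane over all finitely generated fields. In particular, bounded negativity for points with rational coordinates implies bounded negativity for very general points.
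\end{abstract}

\section*{Introduction}

A smooth complex projective surface has \emph{bounded negativity} if the self-intersection numbers of its reduced curves are bounded below. It is enough to check this for irreducible curves \cite[Proposition 5.1]{BHK}. The Bounded Negativity Conjecture asserts that every such surface has this property. It is open even for the plane blown up at ten very general points, despite the recent proof of Nagata's conjecture (see \cite{Te}). In positive characteristic it fails for rational surfaces \cite{CvD}.

Harbourne constants were introduced in \cite{BDH} to study the conjecture on blow-ups. For a reduced plane curve $C$ of degree $d$ and a set $\mathcal P$ of $r$ points, put
\[
 H(C,\mathcal P)=\frac1r\Big(d^2-\sum_{p\in\mathcal P}(\mult_pC)^2\Big).
\]
Curves making this number small have been much sought after. For the arrangements of Halphen cubics, taken with their singular points, it tends to $-4$ \cite{Ro,BHRS}. A lower bound depending only on $r$ would give bounded negativity for all blow-ups at $r$ points. Such a bound seems to ask for far more than the conjecture does, because the conjecture allows a different constant for each position of the points. We show that it asks for nothing more, as long as the points are taken from a finitely generated field.

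The reason is that a single surface accounts for all these positions at once. Let $k$ be a subfield of $\C$. A \emph{$k$-blow-up of the plane at $r$ points} is a surface obtained from $\P^2$ by $r$ successive blow-ups at $k$-rational points, which may be infinitely near. We say that $Y$ \emph{dominates} $X$ if there is a birational morphism $Y\to X$. Our first result is this.

\begin{introtheorem}\label{thm:universal}
Let $k\subset\C$ be a finitely generated field and let $r\ge1$. There is a finite subset of $\P^2(k)$ whose blow-up $Y$ dominates every $k$-blow-up of the plane at $r$ points.
\end{introtheorem}

For example, one surface over $\Q$ can be blown down to every cubic surface whose $27$ lines are rational. It is classical that a rational surface can have infinitely many plane models, related by the Cremona action on point sets \cite{DO}. Theorem~\ref{thm:universal} says that the plane models of one surface can exhibit all configurations of $r$ points over $k$, however special they are. Finite generation of $k$ cannot be dropped (Remark~\ref{rem:sharp}).

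Now let $H_k(r)$ be the infimum of $H(C,\mathcal P)$ over all reduced complex plane curves $C$ and all sets $\mathcal P\subset\P^2(k)$ of $r$ points.

\begin{introtheorem}\label{thm:uniform}
For a finitely generated field $k\subset\C$ the following are equivalent.
\begin{itemize}
\item[\rm a)] The blow-up of every finite subset of $\P^2(k)$ has bounded negativity.
\item[\rm b)] $H_k(r)>-\infty$ for every $r$.
\item[\rm c)] For every $r$ there is a number $b_k(r)$ such that $C^2\ge-b_k(r)$ for every reduced curve $C$ on every $k$-blow-up of the plane at $r$ points.
\end{itemize}
Hence all complex rational surfaces have bounded negativity if and only if $H_k(r)$ is finite for every $r$ and every finitely generated $k$.
\end{introtheorem}

This resembles the theorem of Caporaso, Harris and Mazur \cite{CHM} that Lang's conjecture implies a uniform bound for rational points on curves, although the proof is unrelated. The uniformity has consequences that do not follow directly from bounds on individual surfaces.

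\begin{introcorollary}\label{cor:consequences}
Suppose that condition {\rm a)} holds for $k$.
\begin{itemize}
\item[\rm (i)] It then holds for every purely transcendental extension $k(t_1,\dots,t_n)\subset\C$. In particular, blow-ups of the plane at very general points have bounded negativity.
\item[\rm (ii)] On a $k$-blow-up $X$ of the plane at $r$ points, the Seshadri constants satisfy $\varepsilon(L,x)\ge(1+b_k(r+1))^{-1/2}$ for all ample line bundles $L$ and all $x\in X(k)$.
\item[\rm (iii)] For each integral divisor class on the blow-up at $r$ distinct points, the configurations over $k$ for which it is nef are the $k$-points of a Zariski open set.
\end{itemize}
\end{introcorollary}

Part (ii) bears on Demailly's question whether the Seshadri constants of a surface are bounded away from zero. In \cite[Section 3.6]{BBC} a bound at each single point is deduced from bounded negativity, and independence of the point is singled out as the missing step. For rational surfaces we obtain it for the points over any finitely generated field. Part (iii) should be compared with Lesieutre's example \cite{Le14}, in which nefness of a real class is not an open condition. We do not settle the Bounded Negativity Conjecture. Theorems~\ref{thm:universal} and~\ref{thm:uniform} are unconditional, whereas the conclusions of Corollary~\ref{cor:consequences} depend on its hypothesis.

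The construction draws on three earlier ideas. The first is Blanc's free product of involutions fixing a plane cubic pointwise \cite{Bl}. The second is the transitivity of polynomial automorphisms on finite collections of jets (see \cite{AFKKZ}). The third, due to Lesieutre \cite{Le18} and developed by Dinh and Oguiso \cite{DiO}, is to let automorphisms of a surface act on a rational curve by affine maps and then to blow up. We prove the versions that we need.

In Section~\ref{sec:aut} we combine many copies of Blanc's surface into one surface whose automorphisms induce a prescribed finitely generated group on several tangent planes (Theorem~\ref{thm:jets}). In Section~\ref{sec:universal} we encode point configurations by tangent directions and prove Theorem~\ref{thm:universal}. Section~\ref{sec:neg} contains the applications to negative curves.

\section{Automorphisms with prescribed differentials}\label{sec:aut}

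We write $\P^2=\A^2\cup\ell$, with $\ell$ the line at infinity. An automorphism of a smooth surface is called \emph{$e$-trivial} at a point $p$ if it fixes $p$ and acts as the identity on $\cO_p/\mathfrak m_p^e$. For $e\ge2$ its differential at $p$ is then the identity.

\begin{lemma}\label{lem:lift}
Let $\pi:S'\to S$ be a composition of $n$ point blow-ups and let $e>n$. If an automorphism $f$ of $S$ is $e$-trivial at every point over which $\pi$ is not an isomorphism, then $\pi^{-1}f\pi$ is an automorphism of $S'$.
\end{lemma}

\begin{proof}
The automorphism lifts to the blow-up of a fixed point $p$. By induction it suffices to show that if $f$ is $e$-trivial at $p$, with $e\ge2$, then the lift is $(e-1)$-trivial at each point $q$ of the exceptional curve. Choose coordinates $x,y$ at $p$ such that $x$ and $y_1=y/x$ are coordinates at $q$. Since $\mathfrak m_p^e\cO_q=(x^e)$, we have $f^*x=x+x^e\alpha$ and $f^*y=y+x^e\beta$ with $\alpha,\beta\in\cO_q$. Therefore
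\[
 f^*y_1=\frac{y_1+x^{e-1}\beta}{1+x^{e-1}\alpha}\equiv y_1 \pmod{x^{e-1}}.\qedhere
\]
\end{proof}

\paragraph{Involutions fixing a cubic.}
We recall Blanc's construction \cite{Bl}, with data chosen over $\Q$. In this section $C$ is the cubic $y^2=x^3-25x$. Its point at infinity $O$ is the zero of the group law. The four $2$-torsion points $T_1,\dots,T_4$ are rational. The point $P=(-4,6)$ has infinite order by the Nagell--Lutz theorem, since $2P$ has $x$-coordinate $1681/144$. Put
\[
 p_i=-2iP,\qquad q_{ij}=iP+T_j\qquad(1\le i\le3,\ 1\le j\le4).
\]
These form a set $B$ of fifteen distinct points of $\A^2(\Q)$. The points $q_{i1},\dots,q_{i4}$ are the ramification points of the projection of $C$ from $p_i$. Let $M$ be the blow-up of $\P^2$ at $B$. We keep the name $C$ for the strict transform of the cubic.

\begin{proposition}\label{prop:deep}
For every $e$ there is an automorphism $f\ne\mathrm{id}$ of $M$, defined over $\Q$, which is $e$-trivial at every point of $C$.
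\end{proposition}

\begin{proof}
Take coordinates $(u:v:w)$ over $\Q$ with $p_i=(0:0:1)$. The cubic has an equation $\alpha w^2+2\beta w+\gamma=0$, where $\alpha,\beta,\gamma$ are forms in $u,v$ of degrees $1,2,3$. The map
\[
 \sigma_i:\ w\longmapsto-\frac{\beta w+\gamma}{\alpha w+\beta}
\]
is a birational involution that preserves the lines through $p_i$ and fixes $C$ pointwise. On the blow-up at $p_i$ it is an automorphism outside the four fibres where $\beta^2=\alpha\gamma$. At each of these fibres the determinant of its matrix has a simple zero, and the kernel is one of the points $q_{ij}$. Near this fibre, $\sigma_i=\sigma_i^{-1}$ is thus an elementary transformation centred at $q_{ij}$. So $\sigma_i$ becomes an automorphism when $q_{i1},\dots,q_{i4}$ are blown up, and it exchanges the two components of each of the four fibres. The other ten points of $B$ lie on $C$ and are fixed. Hence $\sigma_i$ lifts to $M$ and preserves their exceptional curves.

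Let $L$ be the class of a line, and put
\[
 F_i=L-E_{p_i},\qquad \nu_i=2F_i-\sum_jE_{q_{ij}}.
\]
The involution $\sigma_i$ fixes $F_i$ and sends $E_{q_{ij}}$ to $F_i-E_{q_{ij}}$, so $\sigma_i\nu_i=-\nu_i$. It also fixes $2L-F_i+\nu_i$, which is the anticanonical class of the blow-up at its five base points. This gives $\sigma_iL=L+\nu_i$, and hence
\[
 \sigma_i\nu_j=\nu_j+2\nu_i\qquad(j\ne i).
\]
The classes $\nu_1,\nu_2,\nu_3$ are linearly independent. On their span we have found the geometric representation of the Coxeter group $\Z/2*\Z/2*\Z/2$, which is faithful \cite[Section 5.4]{Hu}. So $G=\langle\sigma_1,\sigma_2,\sigma_3\rangle$ is this free product. It contains a free group of rank two and is not solvable.

Let $\cI$ be the ideal sheaf of $C$ in $M$. As $G$ fixes $C$ pointwise, it acts on the sheaf $\cO_M/\cI^e$ and preserves the filtration by powers of $\cI$. On each line bundle $\cI^j/\cI^{j+1}$ it acts $\cO_C$-linearly, hence by scalars. The commutator subgroup of $G$ therefore acts trivially on the graded pieces, and so it acts on $\cO_M/\cI^e$ through a nilpotent group. Thus $G$ acts on $\cO_M/\cI^e$ through a solvable group, and the kernel is non-trivial. Take for $f$ any non-trivial element of the kernel.
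\end{proof}

\paragraph{Shears.}
Let $u\in\ell(k)$. A \emph{shear with centre $u$} is an automorphism of $\A^2$ of the form $(x,y)\mapsto(x,y+h(x))$, with $h\in k[x]$ of degree at least $2$, in linear coordinates for which $u$ is the point at infinity of the $y$-axis. As a birational map of $\P^2$ it is regular outside $u$ and contracts $\ell\setminus\{u\}$ to $u$. Its inverse is a shear with the same centre.

\begin{lemma}\label{lem:shear}
Let $a_1,\dots,a_m$ and $a'_1,\dots,a'_m$ be two lists of distinct points of $\A^2(k)$. Let $A_1,\dots,A_m\in\SL_2(k)$ and $d\in\ell(k)$. There is an automorphism $\varphi$ of $\A^2$ over $k$ with the following properties.
\begin{itemize}
\item[\rm a)] $\varphi(a_j)=a'_j$, and the differential of $\varphi$ at $a_j$ is $A_j$.
\item[\rm b)] $\varphi$ is regular on $\P^2\setminus\{d\}$ and sends $\ell\setminus\{d\}$ to $O$, and $\varphi^{-1}$ is regular on $\P^2\setminus\{O\}$.
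\item[\rm c)] Counting infinitely near ones, $\varphi$ has at most $3(2m)^6$ base points, and all of them are $k$-rational.
\end{itemize}
\end{lemma}

\begin{proof}
Choose distinct points $u,v\in\ell(k)\setminus\{d,O\}$ such that the $m$ lines $ua_j$ are distinct and the $m$ lines $va'_j$ are distinct. Let $c_j$ be the intersection point of $ua_j$ and $va'_j$.

Each element of $\SL_2(k)$ is a product of four unipotent triangular matrices, alternately upper and lower. So we can write $A_j=V'_jU'_jV_jU_j$ with unipotent factors, where $U_j,U'_j$ fix the direction $u$ and $V_j,V'_j$ fix the direction $v$. A monic polynomial of degree $2m$ can be given arbitrary values and first derivatives at $m$ distinct points. Hence there are shears $s_1,s_2,s_3,s_4$ of degree $2m$, with centres $u,v,u,v$, such that
\[
 a_j\overset{s_1}\longmapsto c_j\overset{s_2}\longmapsto c_j\overset{s_3}\longmapsto c_j\overset{s_4}\longmapsto a'_j
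\]
with differentials $U_j,V_j,U'_j,V'_j$. Let $s_0$ be the shear with centre $d$ and polynomial $\prod_j(x-x(a_j))^2$. It is $2$-trivial at each $a_j$. In the same way, let $s_5$ be a shear of degree $2m$ with centre $O$ that is $2$-trivial at each $a'_j$. Then $\varphi=s_5s_4s_3s_2s_1s_0$ satisfies a).

Consecutive centres are different, so each shear is regular at the centre of the preceding one and sends it to its own centre. The same is true for the inverses, in the opposite order. This proves b).

The multiplicities of the base points of a Cremona map of degree $\delta$ add up to $3\delta-3$, and here $\delta\le(2m)^6$. This gives the bound in c). Let $W$ be the blow-up of the base points and $\psi:W\to\P^2$ the induced morphism. If a base point has no further base point infinitely near to it, then $\psi$ does not contract its exceptional curve. But $\psi$ contracts all components of $W\setminus\A^2$ except the one that maps onto $\ell$. So the base points form a single chain starting at $d$. Each of them is therefore Galois invariant, and hence $k$-rational.
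\end{proof}

The surface $W$ in this proof is the minimal smooth resolution of both $\varphi$ and $\varphi^{-1}$. By b), the morphism $\psi$ is an isomorphism over $\P^2\setminus\{O\}$.

\paragraph{Combining copies of $M$.}
We now identify $M$ birationally with the plane in several different ways. Each copy will find all the points blown up for the other copies on its own cubic, where Lemma~\ref{lem:lift} applies.

\begin{theorem}\label{thm:jets}
Let $X_0\to\P^2$ be a $k$-blow-up which is an isomorphism over the distinct points $o_1,\dots,o_s\in\P^2(k)$. Choose $k$-bases of the tangent planes at these points, and let $\Gamma\subset\SL_2(k)^s$ be a finitely generated group. Then there is a $k$-blow-up $Z\to X_0\to\P^2$, again an isomorphism over the $o_i$, with the following property. For every $(\gamma_1,\dots,\gamma_s)\in\Gamma$, some automorphism of $Z$ over $k$ fixes each $o_i$ and has differential $\gamma_i$ there.
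\end{theorem}

\begin{proof}
Let $B_0$ be the finite set over which $X_0\to\P^2$ is not an isomorphism. After changing coordinates we may assume that $B_0$ and the $o_i$ lie in $\A^2$. After conjugating $\Gamma$ we may use the standard bases.

The tuples of differentials that occur on a given $Z$ form a group. It therefore suffices to treat a finite list of pairs $(i_t,A_t)$, $1\le t\le n$, with $A_t\in\SL_2(k)$. For each $t$ we need an automorphism that fixes all the $o_i$, with differential $A_t$ at $o_{i_t}$ and the identity $I$ at the other points. We may assume that the list contains $(i,I)$ for every $i$.

Choose a point $o_0\in\A^2(k)$ and sets $B_1,\dots,B_n\subset\A^2(k)$ of fifteen points each, such that
\[
 S=\{o_0\}\sqcup\{o_1,\dots,o_s\}\sqcup B_0\sqcup B_1\sqcup\dots\sqcup B_n
\]
is a disjoint union. Choose also distinct points $d_1,\dots,d_n\in\ell(k)$. With $m=|S|$ and $\rho$ the Picard number, set
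\[
 e=\rho(X_0)+n\big(3(2m)^6+15\big).
\]
Let $f$ be the automorphism given by Proposition~\ref{prop:deep} for this $e$. Regard $\A^2\setminus C$ as an open subset of $M$. Since $f\ne\mathrm{id}$, there is a rational point $a$ such that $a$ and $f(a)$ are distinct points of this subset. Let $J$ be the differential of $f$ at $a$.

The set $C(\Q)$ is infinite. For each $t$, Lemma~\ref{lem:shear} with $d=d_t$ thus provides an automorphism $\varphi_t$ of $\A^2$ which sends
\begin{itemize}
\item $B_t$ onto $B$;
\item $o_{i_t}$ to $a$, with differential $A_t$;
\item $o_0$ to $f(a)$, with differential $I$;
\item all remaining points of $S$ into $C\setminus B$.
\end{itemize}
Let $Z$ be obtained from $X_0$ by blowing up $B_1,\dots,B_n$ and the base points of $\varphi_1,\dots,\varphi_n$. These centres lie over the pairwise disjoint sets $B_t$ and $\{d_t\}$, which avoid $B_0$ and $o_0,\dots,o_s$. By Lemma~\ref{lem:shear}\,c), $Z$ is a $k$-blow-up and $\rho(Z)\le e$.

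Fix $t$, and let $Z_t$ be the blow-up of the plane at $B_t$ and at the base points of $\varphi_t$ alone. Then $\varphi_t$ induces a birational morphism $Z_t\to M$, which is an isomorphism over $M\setminus\{O\}$. The morphism $Z\to Z_t$ is an isomorphism except over the points of $B_0$, of the sets $B_{t'}$, and over the points $d_{t'}$, where $t'\ne t$. All these points are mapped into $C\subset M$. For the affine ones this holds by the choice of $\varphi_t$, and $d_{t'}$ is mapped to $O$. So the composition
\[
 \pi_t:Z\to Z_t\to M
\]
is an isomorphism outside the preimage of a finite subset of $C$. It consists of $\rho(Z)-16<e$ point blow-ups. By Lemma~\ref{lem:lift}, $g_t=\pi_t^{-1}f\pi_t$ is an automorphism of $Z$, and it is defined over $k$.

The morphism $\pi_t$ is a local isomorphism at $o_0,\dots,o_s$. Hence $g_t$ sends $o_{i_t}$ to $o_0$ with differential $JA_t$. For $i\ne0,i_t$ the point $\pi_t(o_i)$ lies on $C$, so $g_t$ fixes $o_i$ with differential $I$. If $t'$ is the index of the pair $(i_t,I)$, then $g_{t'}^{-1}g_t$ is the automorphism we need.
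\end{proof}

\section{The universal surface}\label{sec:universal}

Theorem~\ref{thm:jets} lets us move tangent directions at fixed points without changing the surface obtained by blowing them up. Two things remain to be done. We must convert directions into arbitrary points of the plane, and we must pass from orbits of a finitely generated group to all of $k$. First we dispose of infinitely near points by a standard argument.

\begin{lemma}\label{lem:distinct}
Every $k$-blow-up of the plane at $r$ points is dominated by the blow-up of the plane at $3r$ distinct $k$-points.
\end{lemma}

\begin{proof}
Suppose that some centre is infinitely near, and let $p\in\P^2$ be the point under it. Choose general points $q,q'\in\P^2(k)$. On the blow-up at $p,q,q'$, the strict transforms of the lines $pq$, $pq'$, $qq'$ contain none of the remaining centres. Contracting these three curves gives a new plane, in which the centres on the exceptional curve of $p$ are ordinary points. The total number of centres has grown by two, and the number of infinitely near ones has dropped. After at most $r$ such steps all centres are distinct points of a plane. If there are fewer than $3r$, we add arbitrary ones.
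\end{proof}

\paragraph{From directions to points.}
By a \emph{direction} at $w\in\ell(k)$ we mean a $k$-line $\lambda\ne\ell$ through $w$. To \emph{blow up $(w,\lambda)$} is to blow up $w$ and then the point of the exceptional curve determined by $\lambda$. For $z\in\A^2(k)$ we denote by $\mathbb F_z$ the blow-up of the plane at $z$, and by $\pi_z:\mathbb F_z\to\ell$ the projection from $z$.

\begin{lemma}\label{lem:translate}
Let $w_1,\dots,w_n,v_1,\dots,v_n$ be distinct points of $\ell(k)$. For each $j$ let $x_j,y_j$ be $k$-points of $\pi_z^{-1}(v_j)\setminus\ell$. Then there are directions $\lambda_i$ at $w_i$ and a birational self-map $\tau$ of $\mathbb F_z$ over $k$ such that:
\begin{itemize}
\item[\rm a)] $\tau$ restricts to an automorphism of $\pi_z^{-1}(\ell\setminus\{w_1,\dots,w_n\})$ that fixes the points of $\ell$;
\item[\rm b)] $\tau(x_j)=y_j$ for all $j$;
\item[\rm c)] $\tau$ becomes a morphism after blowing up all $(w_i,\lambda_i)$.
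\end{itemize}
\end{lemma}

\begin{proof}
Take affine coordinates $\xi,\eta$ centred at $z$ such that the slope $\theta=\eta/\xi$ is finite at the $2n$ given points of $\ell$. Write $\theta_i=\theta(w_i)$. The functions $\theta,\xi$ are coordinates on the part of $\mathbb F_z\setminus\ell$ where $\theta$ is finite. For $c_1,\dots,c_n\in k$ put
\[
 \tau(\theta,\xi)=\Big(\theta,\ \xi-\sum_i\frac{c_i}{\theta-\theta_i}\Big).
\]
Near $\theta=\infty$ the fibre coordinate is $\eta$, and $\tau$ subtracts from it the regular function $\sum_ic_i\theta/(\theta-\theta_i)$. So a) holds. Condition b) is a system of linear equations for the $c_i$, whose matrix $\big(1/(\theta(v_j)-\theta_i)\big)$ is a Cauchy matrix. It is invertible, so the system has a solution.

Near the fibre through $w_i$ put $h=\theta-\theta_i$ and $g=1/\xi$. Up to an automorphism of a neighbourhood of this fibre, $\tau$ is given by
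\[
 (h,g)\longmapsto\Big(h,\ \frac{gh}{h-c_ig}\Big).
\]
If $c_i=0$ this is regular, and any direction will do. Otherwise the only point of indeterminacy on the fibre is $w_i=\{g=h=0\}$. After blowing it up and substituting $h=gh_1$, the second component becomes $gh_1/(h_1-c_i)$. One simple base point remains, at $g=0$, $h_1=c_i$. It corresponds to a direction $\lambda_i$ at $w_i$, since $\ell$ corresponds to $h_1=\infty$. Blowing it up gives c).
\end{proof}

Now let $z$ be the origin of $\A^2$ and let $s=2r+1$. Fix distinct $k$-lines $\Lambda_0,\dots,\Lambda_r$ through $z$, and distinct points $w_1,\dots,w_s\in\ell(k)$ lying on none of them. Let $x_j\in\mathbb F_z$ be the point where $\Lambda_j$ meets the exceptional curve, and let $X_0$ be the blow-up of $\mathbb F_z$ at $x_0,\dots,x_r$.

Choose a non-zero linear form $\mu_i$ over $k$ vanishing on the line $zw_i$. The directions at $w_i$ are the lines $\mu_i=c_i$ with $c_i\in k$. For $c=(c_1,\dots,c_s)\in k^s$, let $X(c)$ be the blow-up of $X_0$ at the $s$ pairs $(w_i,\{\mu_i=c_i\})$.

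\begin{proposition}\label{prop:family}\
\begin{itemize}
\item[\rm a)] $X(tc)\cong X(c)$ for all $t\in k^*$.
\item[\rm b)] The blow-up of the plane at any $r$ distinct $k$-points is dominated by $X(c)$ for some $c\in k^s$.
\end{itemize}
\end{proposition}

\begin{proof}
The homothety with centre $z$ and ratio $t$ fixes the points $x_j$ and $w_i$, and it sends the line $\mu_i=c_i$ to the line $\mu_i=tc_i$. This proves a).

For b), fix an affine $k$-point $z_0\ne z$ of $\Lambda_0$, and let $y_1,\dots,y_r$ be the given points. We move them by a general element of $\PGL_3(k)$. They then lie in $\A^2\setminus\{z_0\}$, the lines $z_0y_j$ are distinct, and none of these lines passes through $z$, through a point $w_i$, or through a point $\Lambda_i\cap\ell$. For $1\le j\le r$ let $z_j$ be the intersection point of $z_0y_j$ and $\Lambda_j$. It is an affine point different from $z$ and $z_0$.

Apply Lemma~\ref{lem:translate} on $\mathbb F_{z_0}$, using $w_1,\dots,w_r$, to move $z_j$ to $y_j$ for $1\le j\le r$. It gives directions $\lambda'_1,\dots,\lambda'_r$. Let $X'$ be the blow-up of the plane at $z_0,\dots,z_r$ and at $(w_1,\lambda'_1),\dots,(w_r,\lambda'_r)$. Since the map in the lemma is a local isomorphism at $z_1,\dots,z_r$, the surface $X'$ dominates the blow-up of the plane at $y_1,\dots,y_r$.

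Apply Lemma~\ref{lem:translate} a second time, on $\mathbb F_z$, using the $r+1$ points $w_{r+1},\dots,w_s$, to move $x_j$ to $z_j$ for $0\le j\le r$. It gives a map $\tau$ and directions $\lambda_{r+1},\dots,\lambda_s$. For $i\le r$, the map $\tau$ is a local isomorphism at $w_i$ that fixes $w_i$ and preserves $\ell$. So there is a direction $\lambda_i$ at $w_i$ which its differential sends to $\lambda'_i$. Let $c\in k^s$ correspond to $\lambda_1,\dots,\lambda_s$. Then $\tau$ induces a birational morphism from $X(c)$ to the blow-up of $X'$ at $z$, so $X(c)$ dominates $X'$.
\end{proof}

\paragraph{Clearing denominators.}
By part a) of the proposition, we only need to reach those directions whose coordinates lie in a ring with fraction field $k$. A finitely generated group can do this.

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write $k=\Q(t_1,\dots,t_g)$ with all $t_j\ne0$, and let $R=\Z[t_1,\dots,t_g]$. Let $\Gamma_0\subset\SL_2(k)$ be generated by the matrices
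\[
 \begin{pmatrix}t_j&0\\0&t_j^{-1}\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}1&u\\0&1\end{pmatrix},
\]
where $u$ runs through the square-free monomials in the $t_j$, including $1$. Conjugation by the first matrix multiplies the entry $u$ by $t_j^2$. Hence $\Gamma_0$, acting on $\P^1$, contains the translations by all elements of $R$.

The coordinate $c_i$ identifies the projectivized tangent plane at $w_i$ with $\P^1$, the line $\ell$ corresponding to $\infty$. Choose bases of these tangent planes accordingly. Let $Z$ be the surface given by Theorem~\ref{thm:jets} for $X_0$, the points $w_1,\dots,w_s$ and the group $\Gamma_0^s$. For $c\in k^s$, let $Z(c)$ be the blow-up of $Z$ at the pairs $(w_i,\{\mu_i=c_i\})$. It dominates $X(c)$.

If $c\in R^s$, some automorphism of $Z$ fixes each $w_i$ and carries the direction $\mu_i=0$ to the direction $\mu_i=c_i$. Therefore
\[
 Z(0)\cong Z(c)\qquad\text{for all }c\in R^s.
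\]
For every $c\in k^s$ there is a $t\in k^*$ with $tc\in R^s$. By Proposition~\ref{prop:family}\,a), $Z(0)$ dominates $X(c)$ for all $c\in k^s$. By part b), it dominates every blow-up of the plane at $r$ distinct $k$-points.

Finally, carry out this construction with $3r$ in place of $r$. By Lemma~\ref{lem:distinct}, the resulting surface $Z(0)$ dominates every $k$-blow-up at $r$ points. It is itself a $k$-blow-up, so by the same lemma it is dominated by the blow-up $Y$ of a finite subset of $\P^2(k)$.
\end{proof}

\begin{remark}\label{rem:sharp}
Theorem~\ref{thm:universal} is false for $k=\overline\Q$ and $r\ge5$. Indeed, a smooth rational surface $Y$ is defined over a finitely generated field $k_0$, together with generators of its Picard group. A curve of negative self-intersection is determined by its class, so it is defined over $k_0$ as well. Thus whenever $Y$ dominates the blow-up of a set of points, the projective invariants of this set lie in $k_0$. But $k_0\cap\overline\Q$ is a number field.
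\end{remark}

\section{Harbourne constants and negative curves}\label{sec:neg}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
Assume a), and let $Y$ be the surface of Theorem~\ref{thm:universal} for $k$ and $r$. There is a $b>0$ such that all reduced curves on $Y$ have self-intersection at least $-b$. Let $C$ be a reduced curve on a $k$-blow-up $X$ at $r$ points, and let $\widetilde C$ be its strict transform under a birational morphism $Y\to X$. Then $C^2\ge\widetilde C^2\ge-b$. So c) holds with $b_k(r)=b$.

The number $rH(C,\mathcal P)$ is the self-intersection of the strict transform of $C$ on the blow-up at $\mathcal P$. Hence c) implies b). Every irreducible curve on this blow-up is a strict transform or an exceptional $(-1)$-curve, so b) implies a).

For the last assertion, note that every smooth complex rational surface is dominated by an iterated blow-up of the plane. This is a $k$-blow-up for some finitely generated $k$, and bounded negativity descends along birational morphisms as above.
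\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:consequences}]
Let $U_r\subset(\P^2)^r$ be the space of configurations of $r$ distinct points.

(i) Let $K=k(t_1,\dots,t_n)$ and $\mathcal P\in U_r(K)$. Suppose that a reduced curve $C$ of degree $d$ has multiplicities $m_1,\dots,m_r$ at $\mathcal P$. The configurations that admit a reduced curve of degree $d$ with multiplicities at least $m_i$ form a constructible set $V\subset U_r$, defined over $\Q$. Regard $\mathcal P$ as a rational map $\A^n\dashrightarrow U_r$ over $k$. It sends the generic point into $V$, hence also a dense open set, and hence some $k$-point. This gives $H(C,\mathcal P)\ge H_k(r)$. Thus $H_K(r)=H_k(r)$, and Theorem~\ref{thm:uniform} for $k$ and for $K$ yields the claim. Very general points have coordinates that are algebraically independent over $k$.

(ii) Put $b=b_k(r+1)$, and let $C\subset X$ be an irreducible curve of multiplicity $m$ at $x$. The blow-up of $X$ at $x$ is a $k$-blow-up at $r+1$ points, so $C^2-m^2\ge-b$. As in \cite[Proposition 3.6.2]{BBC}, the Hodge index theorem gives
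\[
 m^2\le C^2+b\le(L\cdot C)^2+b\le(1+b)(L\cdot C)^2.
\]

(iii) Let $D=hL-\sum a_iE_i$ be the class, with $L$ the class of a line. We may assume that $h>0$, all $a_i\ge0$ and $D^2\ge0$, since otherwise $D$ is zero or is never nef. Put $b=b_k(r)$. Suppose that $D$ is not nef for a configuration in $U_r(k)$. Then $D\cdot C\le-1$ for an irreducible curve $C$ of some degree $d\ge1$. Set
\[
 t=-\frac{D\cdot C}{d}\ge\frac1d,\qquad N=D+tL.
\]
Then $N\cdot C=0$ and $N^2\ge2th+t^2>0$, so the intersection form is negative definite on $N^\perp$. The Cauchy--Schwarz inequality for $C$ and the projection of $L$ to $N^\perp$ gives
\[
 d^2\le(-C^2)\Big(\frac{(h+t)^2}{N^2}-1\Big)\le\frac{bh^2}{2th+t^2}\le\frac{bhd}{2}.
\]
Hence $d\le bh/2$. Only finitely many classes $dL-\sum m_iE_i$ satisfy $0\le m_i\le d\le bh/2$ and meet $D$ negatively. Each of them is effective on a closed subset of $U_r$, and there $D$ is not nef. The complement of the union of these closed sets is the required open set.
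\end{proof}

\end{document}
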